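\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Theorem on Maximal Ranges]{A Short Proof of the Theorem on Maximal Ranges of Two-Dimensional Vector Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Take a finite atomless vector measure with two components, and prescribe one of its values. Dai and Feinberg proved that, among the sets on which the measure takes this value, there is one whose range contains the ranges of all the others. This maximal range is the intersection of the full range with a translate of itself. We give a one-page proof. The set is chosen to maximize the second moment of a density, and two applications of the separation theorem show that it has the required range. The proof needs no quantiles, no nested families of sets, and no description of the boundary of a range.
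\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout, $(X,\mathcal F)$ is a measurable space carrying a vector measure $\mu=(\mu_1,\dots,\mu_m)$ whose components are finite, nonnegative, and atomless. The last condition means that every set of positive $\mu_i$-measure splits into two measurable parts of positive $\mu_i$-measure. The range of $\mu$ on a set $Y\in\mathcal F$ is
\[
R_\mu(Y)=\{\mu(E): E\in\mathcal F,\ E\subseteq Y\}.
\]
Lyapunov's theorem \cite{Lyapunov} asserts that, under these assumptions and for every $m$, the set $R_\mu(Y)$ is compact and convex.

In general the vector $\mu(Y)$ does not determine $R_\mu(Y)$. Dai and Feinberg \cite{DF1} showed that for $m=2$ the sets with a given measure nevertheless include one with a largest range, and they identified that range. They also showed that such a set need not exist for $m\ge3$, and they derived a criterion for partitioning $X$ into sets with prescribed measures. Higher dimensions are studied further in \cite{DF2}.

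The proof in \cite{DF1} is a construction. For equivalent $\mu_1$ and $\mu_2$, it builds a nested family of sets from the quantiles of $d\mu_2/d\mu_1$, using auxiliary families inside the level sets. It shows that this family traces the boundary of $R_\mu(X)$, and it selects the difference of two members by a continuity argument. It then computes the family and the boundary again on the complement of that difference. A change of coordinates removes the assumption of equivalence. Legut and Wilczy\'nski \cite{LW} later presented a method of obtaining the extremal sets, and with it simpler proofs. We have seen only the abstract of \cite{LW}, so our detailed comparison is with \cite{DF1}.

In this paper the construction is replaced by an extremal problem. Let $\lambda=\mu_1+\mu_2$ and $f=d\mu_2/d\lambda$. Among the sets $Z$ with the given measure, take one that maximizes $\int_Zf^2\,d\lambda$. A separating plane in $\mathbb R^3$ shows that the complement of $Z$ is cut out by an interval of values of $f$. The support function of $R_\mu(Z)$ is then checked directly. Non-equivalent measures, level sets of positive measure, and boundary points of $R_\mu(X)$ need no separate treatment. The only tools are Lyapunov's theorem, the Radon--Nikodym theorem, and separation of convex sets.

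Several of the ideas have earlier sources. Removing an interval of values of the density is the idea of \cite{DF1}. Combining Lyapunov's theorem with a separating hyperplane to obtain multipliers is the method of Dantzig and Wald \cite{DW} for the generalized Neyman--Pearson lemma. There is also a parallel theory for measures on the line. In it, the removed set corresponds to the shadow of an atom, which Beiglb\"ock and Juillet \cite[Example 4.7]{BJ1} obtain from quantiles. They note in \cite{BJ2} that shadows have least variance. The interpolation in our Lemma~\ref{lem:range} is related to the chord comparison in \cite[Example 2.4]{BJ1}, and a counterpart of the formula for the maximal range, in terms of potentials, is \cite[Theorem 1]{BHN}. None of these results is assumed below. What we add is the use of the second moment to produce the maximal set, and the short verification that follows.

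Section~\ref{s2} states the results, and Section~\ref{s3} contains the proof of the main theorem. For completeness we also derive the other results of \cite{DF1}: the link with minimal subsets in Section~\ref{s3}, a counterexample for $m\ge3$ in Section~\ref{s4}, and the partition criterion in Section~\ref{s5}.

\section{Main results}\label{s2}

We keep the notation of \cite{DF1}.

\begin{definition}
For $p\in R_\mu(X)$, let $\mathcal S^p_\mu(X)=\{Y\in\mathcal F:\mu(Y)=p\}$, and put
\[
R^p_\mu(X)=\bigcup_{Y\in\mathcal S^p_\mu(X)}R_\mu(Y),\qquad
Q^p_\mu(X)=\{q\in R_\mu(X): q+\mu(X)-p\in R_\mu(X)\}.
\]
Thus $Q^p_\mu(X)$ is the intersection of $R_\mu(X)$ with its translate by $p-\mu(X)$.
\end{definition}

\begin{definition}
A set $Z\in\mathcal S^p_\mu(X)$ is \emph{maximal} if $R_\mu(Z)\supseteq R_\mu(Y)$ for all $Y\in\mathcal S^p_\mu(X)$, that is, if $R_\mu(Z)=R^p_\mu(X)$. It is \emph{minimal} if $R_\mu(Z)\subseteq R_\mu(Y)$ for all such $Y$.
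\end{definition}

The main theorem is \cite[Theorem 2.3]{DF1}.

\begin{theorem}\label{thm:max}
Let $m=2$ and $p\in R_\mu(X)$. Then $\mathcal S^p_\mu(X)$ contains a maximal set $Z^*$, and
\[
R_\mu(Z^*)=R^p_\mu(X)=Q^p_\mu(X).
\]
\end{theorem}

The next two statements are \cite[Theorems 2.4 and 2.5]{DF1}. The first holds for every $m$. Together with Theorem~\ref{thm:max}, it gives minimal sets for $m=2$.

\begin{theorem}\label{thm:min}
A set $Z$ is maximal in $\mathcal S^p_\mu(X)$ if and only if $X\setminus Z$ is minimal in $\mathcal S^{\mu(X)-p}_\mu(X)$.
\end{theorem}

\begin{theorem}\label{thm:part}
Let $m=2$, and let $p^a\in\mathbb R^2$ be given for each $a$ in a nonempty countable set $A$. There is a measurable partition $\{Z^a:a\in A\}$ of $X$ with $\mu(Z^a)=p^a$ for all $a$ if and only if {\rm(i)} $\sum_{a\in A}p^a=\mu(X)$, and {\rm(ii)} $\sum_{a\in B}p^a\in R_\mu(X)$ for every finite $B\subseteq A$.
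\end{theorem}

\section{Maximal and minimal subsets}\label{s3}

We use two standard forms of the separation theorem in $\mathbb R^n$ \cite[Theorems 11.3 and 13.1]{Rock}. First, for disjoint nonempty convex sets $H$ and $K$ there is $w\ne0$ such that $w\cdot x\le w\cdot y$ for all $x\in H$ and $y\in K$. Second, a point $q$ belongs to a nonempty compact convex set $K$ if and only if $\ell\cdot q\le\max_{y\in K}\ell\cdot y$ for all $\ell\in\mathbb R^n$.

Let $m=2$. Put $\lambda=\mu_1+\mu_2$, and fix a density $f=d\mu_2/d\lambda$ with values in $[0,1]$. ``Almost everywhere'' refers to $\lambda$. For $\ell\in\mathbb R^2$ and $E\in\mathcal F$,
\begin{equation}\label{eq:lin}
\ell\cdot\mu(E)=\int_E\varphi(f)\,d\lambda,\qquad\text{where }\varphi(s)=\ell_1(1-s)+\ell_2s .
\end{equation}
Call $M\in\mathcal F$ a \emph{band} if there are numbers $\alpha\le\beta$ such that
\begin{equation}\label{eq:band}
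f\in[\alpha,\beta]\ \text{ a.e.\ on }M,\qquad f\notin(\alpha,\beta)\ \text{ a.e.\ on }X\setminus M.
\end{equation}
The proof has two steps: every value of $\mu$ is attained on a band, and the complement of a band is maximal.

\begin{lemma}\label{lem:band}
Let $u\in R_\mu(X)$. Among the sets $M$ with $\mu(M)=u$ there is one that minimizes $\int_Mf^2\,d\lambda$, and every minimizer is a band.
\end{lemma}

\begin{proof}
The vector measure $\nu(E)=\bigl(\mu(E),\int_Ef^2\,d\lambda\bigr)$ is finite and atomless, since its last component has a bounded density with respect to the atomless measure $\lambda$. By Lyapunov's theorem its range $K\subset\mathbb R^3$ is compact and convex. In particular, a minimizer $M$ exists.

The ray $\{\nu(M)-(0,0,t):t>0\}$ misses $K$. Hence there is $w=(a,b,c)\neq0$ such that
\[
w\cdot\nu(M)-ct\le w\cdot\nu(E)\qquad\text{for all }t>0,\ E\in\mathcal F.
\]
Taking $E=M$ gives $c\ge0$, so $P(s)=a(1-s)+bs+cs^2$ is a nonzero convex polynomial. Letting $t\to0$ shows that $M$ minimizes $w\cdot\nu(E)=\int_EP(f)\,d\lambda$ over all $E\in\mathcal F$. Therefore
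\[
P(f)\le0\ \text{ a.e.\ on }M,\qquad P(f)\ge0\ \text{ a.e.\ on }X\setminus M.
\]
If $P>0$ on $[0,1]$, then $M$ is null and \eqref{eq:band} holds with $\alpha=\beta=0$. Otherwise $\{s\in[0,1]:P(s)\le0\}$ is an interval $[\alpha,\beta]$. Since $P$ is a nonzero convex polynomial, $P<0$ on $(\alpha,\beta)$, and \eqref{eq:band} follows.
\end{proof}

\begin{lemma}\label{lem:range}
Let $M$ be a band and $Z=X\setminus M$. If $q$ and $q+\mu(M)$ both belong to $R_\mu(X)$, then $q\in R_\mu(Z)$.
\end{lemma}

\begin{proof}
Write $q=\mu(C)$ and $q+\mu(M)=\mu(D)$ with $C,D\in\mathcal F$. It is enough to prove that
\begin{equation}\label{eq:key}
\int_C\varphi(f)\,d\lambda\le\int_Z\varphi(f)^+\,d\lambda\qquad\text{for every affine function }\varphi .
\end{equation}
Indeed, for $\varphi$ as in \eqref{eq:lin} the two sides are $\ell\cdot q$ and $\max_{y\in R_\mu(Z)}\ell\cdot y$, and $R_\mu(Z)$ is compact and convex.

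If $\varphi\le0$ on $[\alpha,\beta]$, then $\varphi(f)\le0$ a.e.\ on $M$, and so
\[
\int_C\varphi(f)\,d\lambda\le\int_{C\setminus M}\varphi(f)\,d\lambda\le\int_Z\varphi(f)^+\,d\lambda .
\]

If $\varphi\ge0$ on $[\alpha,\beta]$, then $\varphi(f)\ge0$ a.e.\ on $M$. Since $\mu(C)=\mu(D)-\mu(M)$,
\[
\int_C\varphi(f)\,d\lambda=\int_D\varphi(f)\,d\lambda-\int_M\varphi(f)\,d\lambda
\le\int_{D\setminus M}\varphi(f)\,d\lambda\le\int_Z\varphi(f)^+\,d\lambda .
\]

In the remaining case $\varphi(s)=k(s-t)$ with $\alpha<t<\beta$. Keep $k$ fixed and let $t$ vary over $[\alpha,\beta]$. For almost every $x\in Z$ we have $f(x)\notin(\alpha,\beta)$, so $k(f(x)-t)$ does not change sign as $t$ varies. Hence both sides of \eqref{eq:key} are affine functions of $t\in[\alpha,\beta]$. The inequality holds at $t=\alpha$ and at $t=\beta$ by the first two cases, so it holds in between.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
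Let $u=\mu(X)-p$. If $\mu(Y)=p$ and $E\subseteq Y$ is measurable, then $\mu(E)+u=\mu(E\cup(X\setminus Y))\in R_\mu(X)$. Thus $R^p_\mu(X)\subseteq Q^p_\mu(X)$, and taking $E=\emptyset$ shows that $u\in R_\mu(X)$. By Lemma~\ref{lem:band} there is a band $M$ with $\mu(M)=u$. The set $Z^*=X\setminus M$ has measure $p$, and Lemma~\ref{lem:range} gives the first inclusion in
\[
Q^p_\mu(X)\subseteq R_\mu(Z^*)\subseteq R^p_\mu(X)\subseteq Q^p_\mu(X).\qedhere
\]
\end{proof}

\begin{remark}
The argument identifies all maximal sets. For $Z\in\mathcal S^p_\mu(X)$, the following are equivalent: (a) $Z$ maximizes $\int_Zf^2\,d\lambda$ in $\mathcal S^p_\mu(X)$; (b) $X\setminus Z$ is a band; (c) $Z$ is maximal. We have just proved (a)$\Rightarrow$(b)$\Rightarrow$(c). If (c) holds and $\mu(Y)=p$, then comparing the maxima of linear functions on $R_\mu(Y)$ and $R_\mu(Z)$ gives $\int_Y(f-t)^+d\lambda\le\int_Z(f-t)^+d\lambda$ for all $t$. Integration over $t\in[0,1]$ yields (a).
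\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Here $m$ is arbitrary. Let $h_Y(\ell)=\max_{y\in R_\mu(Y)}\ell\cdot y$. Since $R_\mu(X)=R_\mu(Y)+R_\mu(X\setminus Y)$, we have $h_Y+h_{X\setminus Y}=h_X$. So $h_Y\le h_Z$ if and only if $h_{X\setminus Z}\le h_{X\setminus Y}$. The ranges are compact and convex, so this says that $R_\mu(Y)\subseteq R_\mu(Z)$ if and only if $R_\mu(X\setminus Z)\subseteq R_\mu(X\setminus Y)$. Now let $Y$ run over $\mathcal S^p_\mu(X)$.
\end{proof}

\section{Counterexample in dimension three}\label{s4}

The failure of Theorem~\ref{thm:max} for $m=3$ was shown in \cite[Example 4.2]{DF1}. It can also be seen from the four vertices of a square.

\begin{example}
Let $X=[0,4)$ with its Borel sets, and let $\mu$ have the constant Lebesgue density $v^i$ on $X_i=[i-1,i)$, where
\[
v^1=(1,0,0),\quad v^2=(1,1,1),\quad v^3=(1,1,0),\quad v^4=(1,0,1).
\]
Both $X_1\cup X_2$ and $X_3\cup X_4$ have measure $p=(2,1,1)$. A maximal set $Z\in\mathcal S^p_\mu(X)$ would therefore contain, for each $i$, a set $E$ with $\mu(E)=v^i$. For this set,
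\[
v^i=\sum_j\mu_1(E\cap X_j)\,v^j,\qquad \sum_j\mu_1(E\cap X_j)=1.
\]
The points $v^j$ are the vertices of a square, so $\mu_1(E\cap X_i)=1$. Hence $\mu_1(Z)=4$, which contradicts $\mu(Z)=p$. Repeating a coordinate gives an example for each $m>3$.
\end{example}

\section{Proof of Theorem \ref{thm:part}}\label{s5}

Necessity follows from the countable additivity of $\mu$. For sufficiency we remove one set at a time, as in \cite{DF1}. Number the elements of $A$ as $1,2,\dots$, and write $p(B)=\sum_{a\in B}p^a$. We construct measurable sets $X=X^0\supseteq X^1\supseteq\cdots$ such that
\begin{equation}\label{eq:ind}
p(B)\in R_\mu(X^n)\qquad\text{for every finite }B\subseteq\{a\in A:a>n\}.
\end{equation}
For $n=0$ this is (ii). Let $n\in A$, and suppose that $X^{n-1}$ has been constructed. Then $p^n\in R_\mu(X^{n-1})$, so Theorem~\ref{thm:max} applies to the space $X^{n-1}$ and the vector $\mu(X^{n-1})-p^n$. It gives $X^n\subseteq X^{n-1}$ with $\mu(X^{n-1}\setminus X^n)=p^n$ and
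\[
R_\mu(X^n)=\{q\in R_\mu(X^{n-1}):q+p^n\in R_\mu(X^{n-1})\}.
\]
For $B$ as in \eqref{eq:ind}, both $p(B)$ and $p(B)+p^n=p(B\cup\{n\})$ lie in $R_\mu(X^{n-1})$. This proves \eqref{eq:ind}.

The sets $Z^n=X^{n-1}\setminus X^n$, $n\in A$, are disjoint and satisfy $\mu(Z^n)=p^n$. By (i), the complement of their union is null. Adding it to $Z^1$ completes the partition. \qed

\end{document}
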